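\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A local characterization of queer supercrystals}
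\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the crystal bases for the quantum queer superalgebra by finitely many explicit local axioms.
These consist of the axioms of Stembridge and of Assaf and Oguz, one new axiom for $\q(3)$, and two new axioms
for $\q(4)$. Unlike the characterization of Gillespie, Hawkes, Poh and Schilling, ours needs no comparison with the
component graph of a crystal that is known in advance. It follows that an abstract queer crystal is normal if and only
if its type $A$ restriction and its $\q(4)$ restriction are normal. We show that $\q(4)$ cannot be replaced by $\q(3)$,
and that relations with eight odd arrows, the most that our axioms use, are unavoidable.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's crystal bases~\cite{Kashiwara.1991} replace an integrable representation of a quantum group by a colored
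directed graph, from which characters and tensor product multiplicities can be read off. In applications the graph often
comes first, and one has to decide whether it belongs to a representation, that is, whether it is \emph{normal}. For finite
dimensional simple Lie algebras this question reduces to rank two~\cite{KKMMNN.1992}. In the simply-laced case,
Stembridge~\cite{Stembridge.2003} answered it by a short list of conditions on small neighborhoods in the graph.

Crystal bases for the queer Lie superalgebra $\q(n+1)$ were constructed by Grantcharov, Jung, Kang, Kashiwara and
Kim~\cite{GJKKK.2014,GJKKK.2015}. They are type $A_n$ crystals with one additional, odd, operator $f_{-1}$, and their
characters are sums of Schur $P$-polynomials. Assaf and Oguz~\cite{AssafOguz.2020} found local relations between $f_{-1}$
and the even operators, and conjectured that these characterize normal queer crystals. Gillespie, Hawkes, Poh and
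Schilling~\cite{GHPS.2020} disproved the conjecture and established a substitute. They attach to a crystal $\cC$ a graph
$G(\cC)$, which records the type $A$ components that are joined by odd arrows. Their main result
\cite[Theorem~5.1]{GHPS.2020} says that a connected $\cC$ is isomorphic to a given connected normal crystal $\cD$ if it
satisfies the axioms of Assaf and Oguz, satisfies three connectivity axioms, and has $G(\cC)\cong G(\cD)$. The last
hypothesis is global, and it involves the very crystal that is to be recognized. As far as we know, no local
characterization has been found since. The problem is discussed in~\cite{Assaf.2021}, and the local axioms of Gillespie and
Levinson~\cite{GillespieLevinson.2019} concern a different structure on shifted tableaux.

In this paper, we solve the problem in all ranks. We add to the axioms of Assaf and Oguz a \emph{triangle axiom} for the
labels $-1,1,2$ and two \emph{polygon axioms} for the labels $-1,1,2,3$. The polygon axioms concern a square, a pentagon
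and an octagon formed by type $A$ components. Each new relation is a closed walk with at most $62$ arrows, whatever the
rank and the highest weight. We prove that an abstract queer crystal is normal if and only if it satisfies these axioms
(Theorem~\ref{theorem.main}). In particular, once the type $A$ structure is normal, normality is decided by the restriction
to $\q(4)$. This is optimal in two ways (Theorem~\ref{theorem.sharp}): the restriction to $\q(3)$ does not decide it, and
neither do the closed walks with fewer than eight odd arrows.

Several ingredients come from~\cite{GHPS.2020}: the reduction of $f_{-1}$ to elements close to a lowest weight element, the
transport of odd arrows from there to highest weight elements, and the explicit rule for $f_{-i}$ on highest weight words.
Building an isomorphism from the top down follows Stembridge~\cite{Stembridge.2003}, and the use of the Weyl group together
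with the length of weights is in the spirit of Kashiwara's extremal vectors~\cite{Kashiwara.1994}.

The paper is organized as follows. Section~\ref{section.queer} recalls queer crystals. The axioms are stated in
Section~\ref{section.axioms}. In Section~\ref{section.components}, we show that the odd operator on a type $A$ component is
determined by the operators $e_{-i}$ on its highest weight element. The characterization and its optimality are proved in
Section~\ref{section.characterization}. Appendix~\ref{appendix} verifies the new axioms for crystals of words.
Numbered references to~\cite{GHPS.2020} are to its 2018 arXiv version.

\section{Queer supercrystals}
\label{section.queer}

We fix notation in Section~\ref{section.definitions}, collect facts on type $A$ crystals in Section~\ref{section.typeA},
and quote a rule for the odd operators in Section~\ref{section.rule}.

\subsection{Definitions}
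\label{section.definitions}

Throughout, $n\geqslant 2$ and $I_0=\{1,\ldots,n\}$. Let $\epsilon_1,\ldots,\epsilon_{n+1}$ be the standard basis of
$\mathbb{Z}^{n+1}$, and put $\alpha_i=\epsilon_i-\epsilon_{i+1}$. All operators send $0$ to $0$. We write
$\varepsilon_i(b)$ and $\varphi_i(b)$ for the number of times that $e_i$ and $f_i$ can be applied to $b$ without giving $0$.

\begin{definition}[\cite{GJKKK.2014}]
\label{definition.abstract}
An \defn{abstract $\q(n+1)$-crystal} is a set $\cC$ with maps $\wt\colon\cC\to\mathbb{Z}_{\geqslant0}^{n+1}$ and
$e_i,f_i\colon\cC\to\cC\sqcup\{0\}$, for $i\in I_0\cup\{-1\}$, subject to two conditions.
\begin{enumerate}
\item[\textbf{Q1.}] For $b,b'\in\cC$, we have $f_ib=b'$ exactly when $e_ib'=b$, and then $\wt(b')=\wt(b)-\alpha_{|i|}$.
\item[\textbf{Q2.}] For $i\geqslant3$, the operators $e_{-1}$ and $f_{-1}$ commute with $e_i$ and $f_i$, and they preserve
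$\varepsilon_i$ and $\varphi_i$ wherever they are nonzero.
\end{enumerate}
\end{definition}

Isomorphisms are required to preserve weights. Arrows labeled $-1$ are \defn{odd}. For $J\subseteq I_0$, a
\defn{$J$-component} is a connected component for the arrows with labels in $J$. An element is \defn{$J$-highest} or
\defn{$J$-lowest} if it is killed by all $e_j$, respectively all $f_j$, with $j\in J$. For $m\leqslant n+1$, the
\defn{restriction} of $\cC$ to $\q(m)$ retains the labels $-1,1,\ldots,m-1$ and the first $m$ coordinates of the weight.

The crystal $\cB^{\otimes\ell}$ consists of the words of length $\ell$ in the letters $1,\ldots,n+1$, weighted by content.
For $i\in I_0$, regard each $i+1$ as an opening bracket and each $i$ as a closing bracket. Then $f_i$ turns the last
unbracketed $i$ into $i+1$, and $e_i$ turns the first unbracketed $i+1$ into $i$. The odd operators look at the first
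letter of the word that lies in $\{1,2\}$. If it is $1$, then $f_{-1}$ turns it into $2$; if it is $2$, then $e_{-1}$ turns
it into $1$. In all other cases the result is $0$. A word is $I_0$-highest if and only if each of its suffixes has
partition weight.

A crystal is \defn{normal} if each of its connected components is isomorphic to a connected component of some
$\cB^{\otimes\ell}$. Deleting the letters larger than $m$ shows that restrictions of normal crystals are normal.

Suppose now that each $I_0$-component of $\cC$ is a crystal of semistandard tableaux. The reflections $s_i$ of the
$i$-strings then generate an action of $S_{n+1}$ on $\cC$, which permutes the coordinates of the weights
\cite{Kashiwara.1994}. For $i\in I_0$, set
\[
 w_i=(s_2\cdots s_i)(s_1\cdots s_{i-1}),\qquad e_{-i}=w_i^{-1}e_{-1}w_i,\qquad f_{-i}=w_i^{-1}f_{-1}w_i .
\]
We have $w_i(i)=1$ and $w_i(i+1)=2$. The subgroup $W'=\langle s_3,\ldots,s_n\rangle$ commutes with $e_{-1}$ by
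\textbf{Q2}. Hence
\begin{equation}
\label{equation.conjugate}
 w\,e_{-i}\,w^{-1}=e_{-w(i)}\qquad\text{whenever $w\in S_{n+1}$ and $w(i+1)=w(i)+1$.}
\end{equation}
For an $I_0$-highest element $u$, put
\[
 D(u)=\{i\in I_0\mid e_{-i}u\neq0\}.
\]
We call $u$ a \defn{highest weight element} if $D(u)=\emptyset$.

\begin{theorem}[{\cite{GJKKK.2014}; see \cite[Section~1.2]{MarbergTong} for this formulation}]
\label{theorem.GJKKK}
A connected normal $\q(n+1)$-crystal has exactly one highest weight element. Its weight $\lambda$ is a strict partition and
determines the crystal up to isomorphism. Every strict partition with at most $n+1$ parts occurs, and the corresponding
crystal $\cB(\lambda)$ has character $P_\lambda(x_1,\ldots,x_{n+1})$.
\end{theorem}

\subsection{Type $A$ components}
\label{section.typeA}

We write $K(b)$ for the $I_0$-component of $b$, and $\up b$ and $\dn b$ for its $I_0$-highest and $I_0$-lowest elements.
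The \defn{shape} of $b$ is the partition $\mu=\wt(\up b)$, and the \defn{level} of $b$ is $\|\mu\|^2=\sum_i\mu_i^2$.
We call $b$ \defn{extremal} if $\wt(b)$ is a permutation of $\mu$. The term $J$-extremal refers in the same way to the
$J$-component of $b$. For $v=\dn b$, define
\[
 g_{j,k}(v)=(e_1\cdots e_j)(e_1\cdots e_k)\,v,\qquad y_h(v)=(e_2\cdots e_{h+1})(e_1\cdots e_h)\,v,
\]
where $0\leqslant j\leqslant k\leqslant n$ and $0\leqslant h<n$. Empty products are the identity.

We use the following facts about tableau crystals; see~\cite{BumpSchilling.2017} for background.
\begin{enumerate}
\item[\textbf{F1.}] We have $\|\wt(b)\|\leqslant\|\mu\|$, with equality exactly when $b$ is extremal. The extremal elements
form the $S_{n+1}$-orbit of $\up b$, and each is the only element of its weight in $K(b)$. A tableau $b$ is extremal if and
only if every letter $a$ occupies exactly the first $\wt(b)_a$ columns.
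\item[\textbf{F2.}] The elements of $K(v)$ with $\varphi_1\leqslant2$ and $\varphi_2=\cdots=\varphi_n=0$ are the nonzero
$g_{j,k}(v)$; see \cite[Lemma~3.3]{GHPS.2020} and its proof. Their weights
$\wt(v)+2\epsilon_1-\epsilon_{j+1}-\epsilon_{k+1}$ are distinct.
\item[\textbf{F3.}] If $n=2$, the elements of $K(v)$ with $\varphi_1=0$ and $\varphi_2\leqslant1$ are the nonzero elements
among $v$, $e_2v$ and $e_2e_1v$. Indeed, every element can be written as $e_2^pe_1^qe_2^rv$ with $q\geqslant r$,
$\varphi_2=p$ and $\varphi_1=\max(r,q-p)$.
\end{enumerate}

\subsection{The operators $f_{-i}$ on words}
\label{section.rule}

Let $u$ be an $I_0$-highest word that contains the letter $k$. Its \defn{initial $k$-sequence} consists of the position of
the first $k$, the position of the first $k-1$ after that, and so on down to the letter $1$. Let $\pi_k(u)$ be the last
position of this sequence.

\begin{proposition}[{\cite[Proposition~2.9 and Theorem~2.12]{GHPS.2020}}]
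\label{proposition.rule}
Let $u$ be an $I_0$-highest word that contains the letter $i\in I_0$.
\begin{enumerate}
\item We have $i\in D(u)$ if and only if $u$ contains $i+1$ and $\pi_i(u)=\pi_{i+1}(u)$.
\item Suppose $i\notin D(u)$, and let $q_i<\cdots<q_1$ be the initial $i$-sequence. Put $r_1=q_1$, and for
$1<j\leqslant i$ let $r_j$ be the position of the last $j$ before $r_{j-1}$. Let $k$ be the largest index with $q_k=r_k$.
Then $f_{-i}u$ arises from $u$ by subtracting $1$ from the letters in positions $q_{k+1},\ldots,q_i$ and adding $1$ to the
letters in positions $r_k,\ldots,r_i$.
\end{enumerate}
\end{proposition}

\section{Local axioms}
\label{section.axioms}

We begin with the axioms of Assaf and Oguz~\cite{AssafOguz.2020}, in the form pictured in \cite[Figure~2]{GHPS.2020}.

\begin{definition}
\label{definition.L}
We consider the following conditions on an abstract $\q(n+1)$-crystal.
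\begin{enumerate}
\item[\textbf{L1.}] Every $I_0$-component is isomorphic to the crystal of semistandard tableaux of some shape.
By~\cite{Stembridge.2003}, this amounts to Stembridge's local axioms together with
$\varphi_i-\varepsilon_i=\wt_i-\wt_{i+1}$.
\item[\textbf{L2.}] If $\wt(b)_1+\wt(b)_2>0$, then exactly one of $e_{-1}b$ and $f_{-1}b$ is nonzero.
\item[\textbf{L3.}] Let $f_{-1}b\neq0$. Then $\varphi_1(b)\geqslant1$. If $\varphi_1(b)=1$, then $f_{-1}b=f_1b$. If
$\varphi_1(b)\geqslant2$, then $\varphi_1(f_{-1}b)=\varphi_1(b)-2$. If $\varphi_1(b)\geqslant3$, then moreover
$f_1f_{-1}b=f_{-1}f_1b$.
\item[\textbf{L4.}] Let $f_{-1}b\neq0$. If $\varphi_2(b)\geqslant1$, then $\varphi_2(f_{-1}b)=\varphi_2(b)+1$ and
$f_2f_{-1}b=f_{-1}f_2b$. If $\varphi_2(b)=0$, then $\varphi_2(f_{-1}b)\leqslant1$.
\end{enumerate}
\end{definition}

Crystals of words satisfy \textbf{L1}--\textbf{L4}; see~\cite{AssafOguz.2020} or
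\cite[Lemmas~2.5 and~2.6, Proposition~3.2]{GHPS.2020}.

The new axioms are relations among a few short walks. These walks are small cases of those in the connectivity axiom
\textbf{C1} of~\cite{GHPS.2020}.

\begin{definition}
\label{definition.E}
Let $m\in\{3,4\}$ with $m\leqslant n+1$, and let $1\leqslant k<l\leqslant m$. For $\{1,\ldots,m-1\}$-lowest elements $v$
and $v'$, we write $E^{(m)}_{kl}v=v'$ if
\[
 e_{-1}\,y_{m-l}(v)=g_{m-l+1,\,m-k}(v')\neq0 .
\]
If there is no such $v'$, we put $E^{(m)}_{kl}v=0$. We abbreviate $A_{kl}=E^{(3)}_{kl}$ and $E_{kl}=E^{(4)}_{kl}$.
\end{definition}

Written out, the defining equations of the operators that we need are as follows.
\[
\begin{array}{lrcl}
 A_{23}\text{ and }E_{34}: & e_{-1}\,v&=&e_1e_1\,v',\\
 A_{13}\text{ and }E_{24}: & e_{-1}\,v&=&e_1e_1e_2\,v',\\
 A_{12}\text{ and }E_{23}: & e_{-1}e_2e_1\,v&=&e_1e_2e_1e_2\,v',\\
 E_{13}: & e_{-1}e_2e_1\,v&=&e_1e_2e_1e_2e_3\,v',\\
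 E_{12}: & e_{-1}e_2e_3e_1e_2\,v&=&e_1e_2e_3e_1e_2e_3\,v'.
\end{array}
\]
Each $E^{(m)}_{kl}$ is injective where it is nonzero. A comparison of weights shows that it adds $\epsilon_k-\epsilon_l$ to
the shape of the $\{1,\ldots,m-1\}$-component, that is, it moves a box from row $l$ to row $k$.

\begin{definition}[\defn{Triangle and polygon axioms}]
\label{definition.new}
\leavevmode
\begin{enumerate}
\item[\textbf{T.}] Every $\{1,2\}$-lowest element $v$ satisfies one of the following, where an equation involving $e_2v$
is imposed only if $e_2v\neq0$.
\begin{enumerate}
\item $e_{-1}v=e_1v$ and $e_{-1}e_2v=e_1e_2v$.
\item $A_{23}v\neq0$, $A_{12}v=0$ and $e_{-1}e_2v=e_1e_2v$.
\item $A_{13}v\neq0$ and $e_{-1}e_2v=g_{2,2}(A_{13}v)$; moreover $A_{23}A_{12}v=A_{13}v$ if $e_1v\neq0$.
\end{enumerate}
\end{enumerate}
For $n\geqslant3$, a \defn{polygon} is one of the three pairs $(X,Y)$ given by
\[
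\begin{array}{lll}
 \text{square:} & X=E_{34}E_{12}, & Y=E_{12}E_{34},\\
 \text{pentagon:} & X=E_{24}E_{12}, & Y=E_{12}E_{23}E_{34},\\
 \text{octagon:} & X=E_{12}E_{23}E_{24}E_{12},\quad & Y=E_{23}E_{12}E_{13}E_{34}.
\end{array}
\]
In the next two axioms, which are void for $n=2$, the elements $v$ and $v'$ are $\{1,2,3\}$-lowest.
\begin{enumerate}
\item[\textbf{P1.}] If $E_{12}v\neq0$ and $E_{34}v\neq0$, then $Xv=Yv\neq0$ for some polygon $(X,Y)$.
\item[\textbf{P2.}] If $Xv=Yv'\neq0$ for some polygon $(X,Y)$, then $v=v'$.
\end{enumerate}
\end{definition}

The three cases of \textbf{T} exclude one another by \textbf{F2}. As with Stembridge's axioms and their duals,
\textbf{P1} closes polygons upwards and \textbf{P2} closes them downwards. The longest relation is the octagon, which has
$33+29=62$ arrows, eight of them odd.

\begin{example}
In the counterexample of \cite[Figure~3]{GHPS.2020}, the element $v=332231$ has both $A_{23}v\neq0$ and $A_{12}v\neq0$.
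Thus that graph violates \textbf{T}.
\end{example}

\begin{theorem}
\label{theorem.words}
The crystals $\cB^{\otimes\ell}$ satisfy \textbf{T}, \textbf{P1} and \textbf{P2}.
\end{theorem}

We prove this in Appendix~\ref{appendix}, using the results of the next section.

\section{Odd arrows between type $A$ components}
\label{section.components}

In this section, all crystals satisfy \textbf{L1}--\textbf{L4}. We always denote by $u$ an $I_0$-highest element, and we
put $\mu=\wt(u)$ and $v=\dn u$. Since $\|\mu+\alpha_i\|>\|\mu\|$, we note that
\begin{equation}
\label{equation.level}
 \text{if $i\in D(u)$, then $e_{-i}u$ has larger level than $u$.}
\end{equation}

\subsection{Transport of odd arrows}

Call $y$ \defn{reduced} if $\varphi_2(y)\leqslant1$ and $\varphi_i(y)=0$ for all other $i\in I_0$.

\begin{lemma}
\label{lemma.basic}
\leavevmode
\begin{enumerate}
\item If $e_{-1}b\neq0$, then $\varphi_2(e_{-1}b)=\max(\varphi_2(b)-1,0)$. Moreover
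$\varphi_1(e_{-1}b)=\varphi_1(b)+2$, unless $\varphi_1(b)=0$ and $e_{-1}b=e_1b$.
\item Let $y$ be reduced. Then $e_{-1}y\neq0$ if and only if $\wt(y)_1+\wt(y)_2>0$. In that case $e_{-1}y$ has the form
$g_{j,k}(v')$, so it is determined by its weight and its $I_0$-component.
\item If $\mu_i=\mu_{i+1}>0$, then $i\in D(u)$.
\item If $1\in D(u)$ and $\mu_2>\mu_3$, then $e_{-1}u$ is $I_0$-highest.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \textbf{L3} and \textbf{L4} applied to $e_{-1}b$. By \textbf{L3}, the operator $f_{-1}$ kills every element with
$\varphi_1=0$. Together with \textbf{L2}, this gives the first claim of (2), and also (3) because $\varphi_1(w_iu)=0$ there.
The rest of (2) follows from (1), \textbf{Q2} and \textbf{F2}. In (4), each $\varphi_i$ changes by the same amount as
$\wt_i-\wt_{i+1}$, so each $\varepsilon_i$ remains $0$.
\end{proof}

An arrow $b\to f_ib$ with $i\in I_0$ is \defn{admissible} if $i\neq2$ or $\varphi_2(b)\geqslant2$. From every element, some
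path of admissible arrows leads to a reduced element.

\begin{lemma}
\label{lemma.transport}
Let $b\to c=f_ib$ be admissible.
\begin{enumerate}
\item If $e_{-1}b\neq0$, then $e_{-1}c=f_ie_{-1}b\neq0$.
\item If $e_{-1}c\neq0$, then $e_{-1}b\neq0$, except when $i=1$ and $e_{-1}c=b$. In the exceptional case $e_{-1}b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geqslant3$ this is \textbf{Q2}. Let $i\in\{1,2\}$, so that \textbf{L2} applies to $b$.

(1) By Lemma~\ref{lemma.basic}(1), we have $\varphi_1(e_{-1}b)\geqslant3$ if $i=1$, and $\varphi_2(e_{-1}b)\geqslant1$ if
$i=2$. Now apply \textbf{L3} or \textbf{L4} to $e_{-1}b$.

(2) Let $i=2$. If $e_{-1}b=0$, then $f_{-1}b\neq0$. Hence $f_{-1}c\neq0$ by \textbf{L4}, and so $e_{-1}c=0$.

Let $i=1$ and $\varphi_1(b)=1$. If $e_{-1}b=0$, then $f_{-1}b=c$, which is the exceptional case.

Finally let $i=1$ and $\varphi_1(b)\geqslant2$, and put $c'=e_{-1}c$. Then $\varphi_1(c')=\varphi_1(c)+2$, and therefore
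$\varepsilon_1(c')=\varepsilon_1(c)\geqslant1$. Put $b'=e_1c'$. As $e_{-1}c'=0$, part (1) gives $e_{-1}b'=0$. So
$f_{-1}b'\neq0$, and \textbf{L3} yields $f_1f_{-1}b'=f_{-1}c'=c$. Thus $f_{-1}b'=b$ and $e_{-1}b\neq0$.

The last assertion of (2) is \textbf{L2}.
\end{proof}

The next statement is a version of \cite[Proposition~4.7]{GHPS.2020} that uses only the local axioms.

\begin{proposition}
\label{proposition.transport}
Let $x$ and $y$ be given by one of the following.
\begin{enumerate}
\item $x=w_iu$ and $y=y_{n-i}(v)$, where $i=n$ or $\mu_{i+1}>\mu_{i+2}$.
\item $x=s_2u$ and $y=e_2v$, where $n=2$ and $\mu_1>\mu_2$.
\end{enumerate}
Then $y$ is nonzero and reduced. We have $e_{-1}x\neq0$ if and only if $e_{-1}y\notin K(u)\cup\{0\}$. In that case
$e_{-1}x$ and $e_{-1}y$ lie in the same $I_0$-component.
\end{proposition}

\begin{proof}
We first find an admissible path to $y$ from a $W'$-conjugate of $x$. In case (2), apply $f_1$ to $x$ as often as possible.
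This gives $e_2^{\mu_1-\mu_2}v$, from which we descend to $e_2v$ by $f_2$. The element $e_2v$ is reduced by \textbf{F3}.

In case (1), put $h=n-i$ and $J=\{1,\ldots,h+1\}$. The $J$-highest element $\tilde x$ of the $J$-component of $v$ is
extremal, and its weight begins with $\kappa=(\mu_i,\ldots,\mu_{n+1})$. So $\tilde x\in W'x$ by \textbf{F1}. If $h=0$,
the $1$-string from $\tilde x$ to $v$ is the desired path.

If $h\geqslant1$, then $\kappa_2>\kappa_3$. We may therefore identify $\tilde x$ with a word $21\,x'$, where $x'$ is a
$J$-highest word of weight $\kappa-\epsilon_1-\epsilon_2$. For any word $b$ with $f_jb\neq0$, we have
$f_j(21\,b)=21\,f_jb$. This arrow is admissible because $\varphi_2(21\,b)=\varphi_2(b)+1$. So there is an admissible path
from $\tilde x$ to $21\,v'$, where $v'$ is the $J$-lowest word below $x'$. The word $(h+2)(h+1)\,v'$ is $J$-lowest, and
$y_h$ takes it to $21\,v'$. Hence it corresponds to $v$, and $21\,v'$ corresponds to $y$. This shows that $\varphi_2(y)=1$
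and that $\varphi_j(y)=0$ for the other $j\in J$. For $j\notin J$ we have $\varphi_j(y)=0$ as well, since $e_k$ never
increases $\varphi_j$ when $k\neq j$.

Now suppose $e_{-1}x\neq0$. As $x$ is extremal and $\wt(x)_1\geqslant\wt(x)_2$, the weight of $e_{-1}x$ is longer than
$\mu$. So $e_{-1}x\notin K(u)$, and $e_{-1}y\in K(e_{-1}x)$ by Lemma~\ref{lemma.transport}(1). Conversely, suppose
$e_{-1}y\notin K(u)\cup\{0\}$. Apply Lemma~\ref{lemma.transport} backwards along the path. At each step $e_{-1}$ leads into
$K(e_{-1}y)\neq K(u)$, so the exceptional case does not occur. Hence $e_{-1}x\neq0$.
\end{proof}

\subsection{The operators $A_{kl}$ and $E_{kl}$ in terms of $e_{-i}$}

\begin{corollary}
\label{corollary.translate}
Let $m=n+1\in\{3,4\}$. Then $E^{(m)}_{kl}v=v'\neq0$ if and only if $l-1\in D(u)$, $v'=\dn e_{-(l-1)}u$, and $v'$ has shape
$\mu+\epsilon_k-\epsilon_l$. In particular, $E^{(m)}_{i,i+1}v=v'$ if and only if $e_{-i}u=\up v'$.
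\end{corollary}

\begin{proof}
Either condition implies that $\mu+\epsilon_k-\epsilon_l$ is a partition, so that $l=m$ or $\mu_l>\mu_{l+1}$. Apply
Proposition~\ref{proposition.transport}(1) with $i=l-1$. By Lemma~\ref{lemma.basic}(2), if $e_{-1}y_{m-l}(v)$ lies in a
component of shape $\mu+\epsilon_k-\epsilon_l$, then its weight identifies it as the element $g_{m-l+1,m-k}$ of that
component.
\end{proof}

\begin{lemma}
\label{lemma.q3}
Let $n=2$ and assume \textbf{T}. Then $v$ satisfies \textbf{T}(a), \textbf{T}(b) or \textbf{T}(c) according as
$2\notin D(u)$, $D(u)=\{2\}$ or $D(u)=\{1,2\}$. In case (c), if $\mu_2=\mu_3$, then $\dn e_{-1}u=A_{13}v$.
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition.transport}(1) with $i=2$, we have $2\in D(u)$ exactly in the cases (b) and (c). It remains
to decide whether $1\in D(u)$ in these two cases.

If $\mu_2>\mu_3$, then $e_1v\neq0$. By Lemma~\ref{lemma.basic}(4) and Corollary~\ref{corollary.translate}, we have
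$1\in D(u)$ if and only if $A_{12}v\neq0$. This holds in (c) and fails in (b).

If $\mu_1>\mu_2=\mu_3$, then $u=s_2u$, and all claims follow from Proposition~\ref{proposition.transport}(2). If
$\mu_1=\mu_2=\mu_3$, then $u=v$. Case (b) is impossible, as $\mu+\alpha_2$ is not a partition, and in case (c) we have
$e_{-1}u=g_{1,2}(A_{13}v)$.
\end{proof}

\begin{lemma}
\label{lemma.q4}
Let $n=3$ and assume \textbf{T}.
\begin{enumerate}
\item We have $E_{34}v\neq0$ if and only if $3\in D(u)$ and $2\notin D(u)$.
\item Let $\mu_3>\mu_4$. Then $E_{24}v=E_{34}E_{23}v$ if $\{2,3\}\subseteq D(u)$, and $E_{24}v=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\{1,2\}$-highest element above $v$ is $x=s_3s_2s_1u$. By~\eqref{equation.conjugate}, for $i=1,2$ we have
$e_{-i}x\neq0$ if and only if $i+1\in D(u)$. So Lemma~\ref{lemma.q3}, applied to the restriction to $\q(3)$, tells us which
case of \textbf{T} holds at $v$. By definition, $E_{34}v$, $E_{24}v$ and $E_{23}v$ equal $A_{23}v$, $A_{13}v$ and $A_{12}v$,
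respectively, if the latter element is killed by $f_3$, and are $0$ otherwise. Since $A_{23}$ involves only the labels $-1$
and $1$, it preserves $\varphi_3$. Both claims follow.
\end{proof}

\subsection{Rigidity}

We need a criterion for extremality. It concerns only the type $A$ structure.

\begin{lemma}
\label{lemma.extremal}
Let $z$ have weight $(z_1,\ldots,z_{n+1})$, where $z_1\geqslant z_2$ and no coordinate lies strictly between $z_2$ and
$z_1$. Suppose that every element of $W'z$ is $\{1,2\}$-extremal, and is $\{i\}$-extremal for all $i\geqslant3$. Then $z$ is
extremal.
\end{lemma}

\begin{proof}
There is nothing to prove for $n=2$. Let $n\geqslant3$. By induction, every element of $W'z$ is
$\{1,\ldots,n-1\}$-extremal. We are free to replace $z$ by any element of $W'z$.

Suppose first that $z_k\leqslant z_2$ for all $k\geqslant3$. Then we may assume that $\wt(z)$ is a partition. Being
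$\{1,\ldots,n-1\}$-extremal and $\{n\}$-extremal, $z$ is then $I_0$-highest.

Otherwise $z_k\geqslant z_1$ for some $k\geqslant3$, and we may assume that $z_n$ is the largest coordinate. Then $e_nz=0$.
View $z$ as a tableau, and compute brackets in its column reading word. By \textbf{F1}, each letter $a\leqslant n$ occupies
the first $z_a$ columns. An $n+1$ beyond column $z_n$ would be unbracketed, so every $n+1$ is bracketed with an $n$ in its
own column. The reflection $s_n$ changes all other letters $n$. Thus the columns of $s_nz$ that contain $n$ are the columns
of $z$ that contain $n+1$. As $s_nz$ is $\{1,\ldots,n-1\}$-extremal, these are the first $z_{n+1}$ columns. By \textbf{F1},
$z$ is extremal.
\end{proof}

Let $\cC$ and $\cD$ be two crystals. Let $\Phi$ be an isomorphism of type $A_n$ crystals from a union $S$ of
$I_0$-components of $\cC$ onto a union of $I_0$-components of $\cD$, and put $\Phi(0)=0$. We call $b\in S$ \defn{good} if
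\[
 e_{-1}b\in S\cup\{0\}\qquad\text{and}\qquad\Phi(e_{-1}b)=e_{-1}\Phi(b),
\]
and \defn{bad} otherwise.

\begin{theorem}
\label{theorem.rigid}
Suppose that $\cC$ and $\cD$ satisfy \textbf{L1}--\textbf{L4} and \textbf{T}, and let $u\in S$ be $I_0$-highest. If $w_iu$
is good for all $i\in I_0$, then every element of $K(u)$ is good.
\end{theorem}

\begin{proof}
First let $n=2$. The hypothesis gives $D(u)=D(\Phi u)$ and $\Phi(e_{-i}u)=e_{-i}\Phi(u)$. Let $y\in K(u)$ be reduced with
$e_{-1}y\neq0$. By \textbf{F3}, Proposition~\ref{proposition.transport} and Lemma~\ref{lemma.q3}, the component of
$e_{-1}y$ is
\[
\begin{cases}
 K(e_{-2}u)&\text{if $y=v$ and $2\in D(u)$, or if $y=e_2v$ and $D(u)=\{1,2\}$,}\\
 K(e_{-1}u)&\text{if $y=e_2e_1v$ and $1\in D(u)$,}\\
 K(u)&\text{in all other cases.}
\end{cases}
\]
The same description holds in $\cD$. So all reduced elements of $K(u)$ are good, by Lemma~\ref{lemma.basic}(2).

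Now let $b\to c=f_ib$ be admissible. By Lemma~\ref{lemma.transport}, we have $e_{-1}b=0$ if $i=1$ and $e_{-1}c=b$, and
$e_{-1}b=e_ie_{-1}c$ in all other cases. Hence $b$ is good whenever $c$ is. This proves the theorem for $n=2$.

Let $n\geqslant3$, and suppose that $K(u)$ contains a bad element. Let $Z$ be the set of bad elements of $K(u)$ whose weight
has maximal length. By \textbf{Q2}, badness is constant on $i$-strings for $i\geqslant3$. So $Z$ is stable under $W'$, and
its elements are $\{i\}$-extremal for $i\geqslant3$. Let $z\in Z$, and let $x$ be the $\{1,2\}$-highest element above $z$.
The case $n=2$, applied to the restrictions to $\q(3)$, shows that
\begin{equation}
\label{equation.bad}
 \text{$x$ or $s_2s_1x$ is bad.}
\end{equation}
By maximality, $z$ is $\{1,2\}$-extremal, and the bad element in~\eqref{equation.bad} lies in $Z$. Its first coordinate is
at least its second.

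We can therefore choose $z\in Z$, of weight $(z_1,\ldots,z_{n+1})$, with $z_1-z_2$ nonnegative and as small as possible.
Suppose that some coordinate lies strictly between $z_2$ and $z_1$. Using $W'$, we may assume that it is $z_3$. Then the
weights of $x$ and $s_2s_1x$ begin with $(z_1,z_3)$ and $(z_3,z_2)$, so~\eqref{equation.bad} contradicts the choice of $z$.

Thus Lemma~\ref{lemma.extremal} applies, and $z$ is extremal with $(z_1,z_2)=(\mu_i,\mu_{i+1})$ for some $i$. By
\textbf{F1}, we get $z\in W'w_iu$. So $w_iu$ is bad, a contradiction.
\end{proof}

\section{Characterization of queer crystals}
\label{section.characterization}

\subsection{The main theorem}

\begin{theorem}
\label{theorem.main}
For an abstract $\q(n+1)$-crystal $\cC$ with $n\geqslant2$, the following are equivalent.
\begin{enumerate}
\item $\cC$ is normal.
\item $\cC$ satisfies \textbf{L1}--\textbf{L4}, \textbf{T}, \textbf{P1} and \textbf{P2}.
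\item $\cC$ satisfies \textbf{L1}, and its restriction to $\q(\min(4,n+1))$ is normal.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (3). All axioms other than \textbf{L1} concern only the restriction in (3), so (3) implies (2) by
Theorem~\ref{theorem.words}. We prove that (2) implies (1) by induction on $n$.

We may assume that $\cC$ is connected. Then all its weights have the same sum $\ell$, and only finitely many levels occur.
By Lemma~\ref{lemma.basic}(3), the weight of a highest weight element of $\cC$ is a strict partition. Let $\cD$ be the
disjoint union of the crystals $\cB(\wt(u))$, one for each highest weight element $u$ of $\cC$. By
Theorems~\ref{theorem.GJKKK} and~\ref{theorem.words}, the crystal $\cD$ satisfies (2), and its highest weight elements are
in weight-preserving bijection with those of $\cC$. We extend this bijection to an isomorphism. The argument treats $\cC$
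and $\cD$ symmetrically.

Write $\cC_{>r}$ and $\cC_{\geqslant r}$ for the sets of elements of level $>r$ and $\geqslant r$, and likewise for $\cD$.
Suppose that we have an isomorphism $\Phi\colon\cC_{>r}\to\cD_{>r}$ of type $A_n$ crystals for which all elements are good.
For large $r$, the empty map will do. Then $\cC_{>r}$ and $\cD_{>r}$ are stable under all $e_i$ and $e_{-i}$, and $\Phi$
commutes with these operators. We extend $\Phi$ to $\cC_{\geqslant r}$.

Let $u\in\cC$ and $u'\in\cD$ be $I_0$-highest of level $r$. In view of~\eqref{equation.level}, we may define
\[
 u\sim_iu'\qquad\text{if}\qquad i\in D(u)\quad\text{and}\quad\Phi(e_{-i}u)=e_{-i}u'.
\]
Given $u$ and $i\in D(u)$, there is exactly one such $u'$. Indeed, $e_{-i}$ kills $e_{-i}u$ by \textbf{L2}, and hence kills
$\Phi(e_{-i}u)$. So $u'=f_{-i}\Phi(e_{-i}u)$ is nonzero by \textbf{L2}, and it has the same weight as $u$. If $u'=\Phi(b)$
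for some $b\in\cC_{>r}$, then $e_{-i}b=e_{-i}u$, which is absurd. So $u'$ has level at most $r=\|\wt(u')\|^2$, and by
\textbf{F1} it is $I_0$-highest of level $r$. By symmetry, $\sim_i$ is a bijection between the $I_0$-highest elements of
level $r$ with $i\in D$ in the two crystals.

\smallskip
\noindent\textbf{Claim.} If $u\sim_iu'$ and $j\in D(u)$, then $u\sim_ju'$.
\smallskip

Grant the claim and its counterpart with $\cC$ and $\cD$ exchanged. Then the relations $\sim_i$ combine to a
weight-preserving bijection between the $I_0$-highest elements of level $r$ with $D\neq\emptyset$, and this bijection
preserves $D$. The elements with $D=\emptyset$ are matched already. By \textbf{L1}, we obtain an extension
$\Phi\colon\cC_{\geqslant r}\to\cD_{\geqslant r}$. By construction, $w_iu$ is good for every $I_0$-highest $u$ of level $r$
and every $i$. By Theorem~\ref{theorem.rigid}, all elements of $\cC_{\geqslant r}$ are good. After finitely many steps we
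have a bijection $\cC\to\cD$ that commutes with all raising operators, and hence an isomorphism.

It remains to prove the claim. Let $j\neq i$, let $m\in\{3,4\}$ be the size of the set $\{i,i+1,j,j+1\}$, and put
$\mu=\wt(u)$ and $v=\dn u$.

\smallskip
\noindent\textbf{Case 1: $m\leqslant n$.}
Choose $w\in S_{n+1}$ that maps $\{i,i+1,j,j+1\}$ onto $\{1,\ldots,m\}$ and preserves the order of these numbers. Let
$\cE$ and $\cE'$ be the connected components of $wu$ and $wu'$ in the restrictions to $\q(m)$. They are normal, by induction
on $n$. By~\eqref{equation.conjugate}, the element
\[
 b=w\,e_{-i}u=e_{-w(i)}\,wu
\]
lies in $\cE\cap\cC_{>r}$, and $\Phi(b)=e_{-w(i)}\,wu'$ lies in $\cE'$.

Every element of $\cE\cap\cC_{>r}$ can be raised to the unique highest weight element $t$ of $\cE$ by operators $e_k$ and
$e_{-k}$ with $k<m$. These operators do not leave $\cC_{>r}$, and they commute with $\Phi$. Raising $b$, we see that
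$t\in\cC_{>r}$ and that $\Phi(t)$ is the highest weight element of $\cE'$. So Theorem~\ref{theorem.GJKKK} gives an
isomorphism $\Psi\colon\cE\to\cE'$ with $\Psi(t)=\Phi(t)$. Raising operators are injective where they are nonzero, so
$\Psi$ and $\Phi$ agree on all of $\cE\cap\cC_{>r}$. From $\Psi(b)=\Phi(b)$ we get $\Psi(wu)=wu'$. Therefore
\[
 w\,\Phi(e_{-j}u)=\Phi(e_{-w(j)}\,wu)=\Psi(e_{-w(j)}\,wu)=e_{-w(j)}\,wu'=w\,e_{-j}u',
\]
which means that $u\sim_ju'$.

\smallskip
\noindent\textbf{Case 2: $n=2$ and $\{i,j\}=\{1,2\}$.}
Let $u\sim_2u''$ and $v''=\dn u''$. It suffices to show that $u\sim_1u''$. By Lemma~\ref{lemma.q3}, $v$ satisfies
\textbf{T}(c). Corollary~\ref{corollary.translate} gives $A_{13}v''=\Phi(A_{13}v)\neq0$, so $v''$ satisfies \textbf{T}(c)
too. If $\mu_2>\mu_3$, then
\[
 A_{23}A_{12}v''=A_{13}v''=\Phi(A_{23}A_{12}v)=A_{23}\Phi(A_{12}v)\neq0 .
\]
Hence $A_{12}v''=\Phi(A_{12}v)$, and $u\sim_1u''$ by Corollary~\ref{corollary.translate}. If $\mu_2=\mu_3$, then
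$e_{-1}u''$ and $\Phi(e_{-1}u)$ both lie in $K(A_{13}v'')$ by Lemma~\ref{lemma.q3}. Their common weight $\mu+\alpha_1$ is a
permutation of the shape $\mu+\epsilon_1-\epsilon_3$, so they are equal by \textbf{F1}.

\smallskip
\noindent\textbf{Case 3: $n=3$ and $\{i,j\}=\{1,3\}$.}
If $2\in D(u)$, apply Case~1 twice, passing through $\sim_2$. So let $D(u)=\{1,3\}$. Then $\mu_4>0$, and $\mu_2>\mu_3$ by
Lemma~\ref{lemma.basic}(3). Thus $E_{12}v\neq0$ by Lemma~\ref{lemma.basic}(4) and Corollary~\ref{corollary.translate}, and
$E_{34}v\neq0$ by Lemma~\ref{lemma.q4}. By \textbf{P1}, there is a polygon with $Xv=Yv\neq0$.

Let $u\sim_1u_1$ and $u\sim_3u_3$. Corollary~\ref{corollary.translate} gives
\[
 E_{12}\dn u_1=\Phi(E_{12}v),\qquad E_{34}\dn u_3=\Phi(E_{34}v).
\]
The first operator applied in $X$ is $E_{12}$, and the first one applied in $Y$ is $E_{34}$. On $\cC_{>r}$, the map $\Phi$
commutes with all $E_{kl}$. Hence
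\[
 X\dn u_1=\Phi(Xv)=\Phi(Yv)=Y\dn u_3\neq0,
\]
and \textbf{P2} yields $u_1=u_3$. This proves the claim and the theorem.
\end{proof}

\begin{corollary}
The character of a finite crystal satisfying \textbf{L1}--\textbf{L4}, \textbf{T}, \textbf{P1} and \textbf{P2} is
$\sum_uP_{\wt(u)}(x_1,\ldots,x_{n+1})$, summed over its highest weight elements.
\end{corollary}

\subsection{Optimality}

In the following theorem, a walk may traverse arrows in either direction.

\begin{theorem}
\label{theorem.sharp}
Let $n\geqslant3$ and $d\geqslant2$. There is a connected abstract $\q(n+1)$-crystal $\cC_d$ that is not normal and has the
following properties.
\begin{enumerate}
\item There is a weight-preserving $d$-to-one map $\cC_d\to\cB(4,2)$ that commutes with all crystal operators. A walk in
$\cC_d$ with at most seven odd arrows is closed if and only if its image is closed.
\item $\cC_d$ satisfies \textbf{L1}, and its restriction to $\q(3)$ is normal.
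\end{enumerate}
\end{theorem}

\begin{proof}
Realize $\cB(4,2)$ as the connected component of the word $121121$. Since
\[
 P_{42}=s_{42}+s_{411}+s_{33}+2s_{321}+s_{3111}+s_{222}+s_{2211},
\]
it has eight $I_0$-components. In the following diagram, an arrow $u\xrightarrow{i}u'$ means that $i\in D(u)$ and
$\up e_{-i}u=u'$:
\[
\begin{array}{ccccccccc}
 243121&\xrightarrow{\ 1\ }&143121&\xrightarrow{2,3}&132121&\xrightarrow{\ 2\ }&221121&\xrightarrow{\ 1\ }&121121,\\
 243121&\xrightarrow{\ 3\ }&332121&\xrightarrow{1,2}&231121&\xrightarrow{\ 1\ }&131121&\xrightarrow{\ 2\ }&121121.
\end{array}
\]
The sets $D(u)$ and the arrows with a single label come from Proposition~\ref{proposition.rule}. For $u=143121$, we have
$w_2u=w_3u=343231$ and $e_3e_1e_2^3e_{-1}(343231)=132121$. For $u=332121$, we have $w_1u=w_2u=u$ and $e_2e_{-1}u=231121$.
So the diagram contains all eight $I_0$-highest words and all operators $e_{-i}$ on them.

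Apply Theorem~\ref{theorem.rigid} to the identity map of $K(u)\cup\bigcup_{i\in D(u)}K(e_{-i}u)$. It shows that an odd arrow
can join two different $I_0$-components only if they are adjacent in the diagram. Thus the components form a cycle of
length eight.

Let $\cC_d=\cB(4,2)\times\mathbb{Z}/d\mathbb{Z}$. All operators act on the first factor, except that the odd arrows from
$K(121121)$ to $K(221121)$ also add $1$ to the second factor. Going once around the cycle changes the second factor by
$\pm1$, so $\cC_d$ is connected. It has $d$ highest weight elements, so it is not normal.

A closed walk in $\cB(4,2)$ with at most seven odd arrows misses an edge of the cycle. It therefore crosses each edge
equally often in both directions, and its lifts are closed. This proves (1). The relations in \textbf{Q2},
\textbf{L1}--\textbf{L4} and \textbf{T} have at most three odd arrows, so they hold in $\cC_d$. Now (2) follows from
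Theorem~\ref{theorem.main} for $n=2$.
\end{proof}

\begin{remark}
The cycle in this proof is the octagon of Definition~\ref{definition.new}. The connectivity axioms of
\cite[Definition~4.4]{GHPS.2020} also lift from $\cB(4,2)$ to $\cC_d$, because all odd arrows between two given components
change the second factor in the same way. So the hypothesis on $G(\cC)$ in \cite[Theorem~5.1]{GHPS.2020} cannot simply be
deleted, even if the restriction to $\q(3)$ is assumed to be normal.
\end{remark}

\appendix
\section{Proof of Theorem~\ref{theorem.words}}
\label{appendix}

By restriction, it suffices to prove \textbf{T} for $n=2$, and \textbf{P1} and \textbf{P2} for $n=3$. Since words satisfy
\textbf{L1}--\textbf{L4}, the results of Section~\ref{section.components} up to Corollary~\ref{corollary.translate} are
available from the start. The remaining ones become available once \textbf{T} is proved.

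\subsection{Proof of the triangle axiom}

Let $n=2$, let $u$ be an $I_0$-highest word of weight $\mu$, and put $v=\dn u$. Proposition~\ref{proposition.transport} and
Lemma~\ref{lemma.basic}(2) give
\begin{equation}
\label{equation.loops}
 e_{-2}u=0\ \Longrightarrow\ e_{-1}v=e_1v,\qquad\qquad
 e_{-1}s_2u=0\ \Longrightarrow\ e_{-1}e_2v=e_1e_2v .
\end{equation}
If $\mu_3=0$, then $e_{-2}u=0$ and $s_2u$ contains no $2$, so \textbf{T}(a) holds.

Let $\mu_3>0$, and let $p_3<p_2<p_1$ be the initial $3$-sequence of $u$. Let $q$ be the position of the first $2$. Then
$q=p_2$ or $q<p_3$. The reflection $s_2$ changes every $2$ that is not bracketed with a $3$, so the first $2$ of $s_2u$ is
in position $p_2$.

Let $c$ be obtained from $u$ by subtracting $1$ from the letters in positions $p_3$ and $p_2$. Then $c$ is $I_0$-highest,
of weight $\mu+\epsilon_1-\epsilon_3$. Indeed, the only suffixes in doubt are those that contain position $p_2$ but not
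$p_3$. In $u$ these have more letters $2$ than $3$, because no $2$ lies between $p_3$ and $p_2$.

\smallskip
\noindent\textbf{Case 1: a letter $1$ precedes position $p_2$.}
Then $e_{-1}s_2u=0$. If $2\notin D(u)$, then \textbf{T}(a) holds by~\eqref{equation.loops}.

Let $2\in D(u)$. By Proposition~\ref{proposition.rule}(1), no $1$ lies between $q$ and $p_2$. So a $1$ precedes $q$, whence
$1\notin D(u)$ and $A_{12}v=0$. To obtain \textbf{T}(b), it suffices by Corollary~\ref{corollary.translate} to find an
$I_0$-highest word $u'$ with $f_{-2}u'=u$. Let $t$ be the position of the last $1$ before $p_2$.

If $t>p_3$, then $q=p_2$. Let $u'$ be $u$ with the $3$ in position $p_3$ changed to $2$. Every suffix of $u$ that contains
position $p_3$ has more letters $1$ than $2$, so $u'$ is $I_0$-highest.

If $t<p_3$, then $t<q$. Let $u'$ be $c$ with the $1$ in position $t$ changed to $2$. The suffix of $c$ after position $t$
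has more letters $1$ than $2$, and no $2$ precedes $t$. So $u'$ is again $I_0$-highest.

In both situations, the initial $2$-sequence of $u'$ ends weakly before $p_2$, and no $3$ is followed by a $2$ in this
range. So $2\notin D(u')$, and Proposition~\ref{proposition.rule}(2) gives $f_{-2}u'=u$.

\smallskip
\noindent\textbf{Case 2: no letter $1$ precedes position $p_2$.}
Let $x$ be $u$ or $s_1u$. Then $e_2x=0$. Also, $x$ agrees with $u$ up to position $p_1$, since the first $1$ of $u$ is
bracketed. In $s_2x$, the operator $e_{-1}$ changes the $2$ in position $p_2$. This frees the $3$ in position $p_3$, and
every other $3$ stays bracketed or unbracketed as before. Applying $e_2$ as often as possible, we thus reach the word $x^*$
that arises from $x$ by subtracting $1$ in positions $p_3$ and $p_2$.

For $x=u$, we have $x^*=c$. For $x=s_1u$, the $\{1,2\}$-subword of $x^*$ arises from that of $x$ by inserting a $1$ into,
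or directly after, the initial run of letters $2$. These letters $2$ are all bracketed in $x$, so $x^*$ has the same
unbracketed letters $2$ as $x$. Applying $e_1$ as often as possible therefore gives $c$.

We conclude that $e_{-1}s_2u$ and $e_{-2}u$ lie in $K(c)$. Hence $A_{13}v=\dn c$ by Corollary~\ref{corollary.translate}. If
$e_2v\neq0$, then $e_{-1}e_2v=g_{2,2}(\dn c)$ by Proposition~\ref{proposition.transport}(2) and
Lemma~\ref{lemma.basic}(2).

Finally, let $e_1v\neq0$, that is, $\mu_2>\mu_3$. Then $e_{-1}u$ is $I_0$-highest, and it arises from $u$ by changing the
letter in position $q$ to $1$. In $c$, the initial $2$-sequence is $\min(q,p_3)<p_2$. The last $2$ before $p_2$ is in
position $p_3$, and no $3$ precedes it. So Proposition~\ref{proposition.rule} gives $f_{-2}c=e_{-1}u$, both for $q=p_2$ and
for $q<p_3$. By Corollary~\ref{corollary.translate}, this says that $A_{23}A_{12}v=\dn c$. Thus \textbf{T}(c) holds.

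\subsection{Reduction of the polygon axioms to large weights}

From now on $n=3$, and $\mu_5=0$ for every shape $\mu$.

\begin{lemma}
\label{lemma.pad}
Let $v$ and $\sigma$ be $I_0$-lowest words, and let $\mu$ be the shape of $v$. If $\mu_l>\mu_{l+1}$, then
$E_{kl}(v\sigma)=(E_{kl}v)\sigma$, where $0\sigma=0$. In particular, this equation holds whenever $E_{kl}v\neq0$.
\end{lemma}

\begin{proof}
For any word $b$ and any $i\in I_0$ with $e_ib\neq0$, we have $e_i(b\sigma)=(e_ib)\sigma$. The word $y=y_{4-l}(v)$ is
reduced and contains a $1$ or a $2$. So $e_{-1}y=g_{j,j'}(v')$ for some $I_0$-lowest $v'$ and some $j\leqslant j'$, and
\[
 e_{-1}y_{4-l}(v\sigma)=(e_{-1}y)\sigma=g_{j,j'}(v'\sigma).
\]
By \textbf{F2}, both $E_{kl}v$ and $E_{kl}(v\sigma)$ are nonzero exactly when $(j,j')=(5-l,4-k)$.
\end{proof}

It follows that \textbf{P2} for $v\sigma$ and $v'\sigma$ implies \textbf{P2} for $v$ and $v'$.

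Similarly, \textbf{P1} for $v\sigma$ implies \textbf{P1} for $v$. To see this, let $E_{12}v$ and $E_{34}v$ be nonzero. Then
$\mu_2>\mu_3$ and $\mu_4>0$, and $X(v\sigma)=Y(v\sigma)\neq0$ for some polygon. We check that Lemma~\ref{lemma.pad} applies
at each step of $Xv$ and $Yv$. Let $\mu'$ be the shape before the step.
\begin{itemize}
\item For $E_{24}$ and $E_{34}$, we have $\mu'_4=\mu_4>0$.
\item For $E_{13}$ and $E_{23}$, we have $\mu'_3\geqslant\mu_3$ and $\mu'_4=\mu_4-1$.
\item For $E_{12}$, we have $\mu'_2\geqslant\mu_2$ and $\mu'_3\leqslant\mu_3$, except in the last step of the side
$E_{12}E_{34}$ of the square. There $\mu'=\mu+\alpha_3$. The other side of the square shows that $\mu+\alpha_1+\alpha_3$ is
a partition, so again $\mu'_2>\mu'_3$.
\end{itemize}

We now choose $\sigma$. The idea is to use the crystal counterpart of the classical factorization
$P_{\rho+\nu}=s_\rho s_\nu$ in four variables, where $\rho=(3,2,1,0)$; see~\cite{Macdonald.1995}. Let
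$\mathcal{R}\cong\cB(\rho)$ be the connected component of $121321$. Its character is
$\prod_{1\leqslant i<j\leqslant4}(x_i+x_j)$. So $\mathcal{R}$ has $64$ elements, each of which contains a $1$ or a $2$.

Let $K$ be an $I_0$-component of words of shape $\nu$. The set of concatenations
$\cB^{\otimes\ell}\otimes\mathcal{R}\otimes K$ is stable under all crystal operators, since the odd ones never reach the
last factor. Its $I_0$-highest words end with the $I_0$-highest word of $K$. Take for $\sigma$ the concatenation of
$\dn 121321$ with the $I_0$-lowest word of $K$. For $v$ of length $\ell$, the connected component of $v\sigma$ then has a
highest weight $\lambda$ such that $\lambda-\nu$ is the weight of a word of length $\ell+6$. Choosing $\nu$ with large
gaps, we reduce to the crystals $\cB(\lambda)$ with
\[
 (\lambda-\rho)_i-(\lambda-\rho)_{i+1}\geqslant7\qquad\text{for $1\leqslant i\leqslant4$.}
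\]

\subsection{Proof of the polygon axioms for large weights}

Fix such a $\lambda$, and let $\tau$ be an $I_0$-highest word of weight $\lambda-\rho$ that begins with $4321$. For every
word $t$ of length $6$, the word $t\tau$ is $I_0$-highest, and the coordinates of its weight are distinct and positive.
The number $\pi_k(t\tau)$ is at most $6$ if $t$ contains the subsequence $k,k-1,\ldots,1$, and it equals $10$ otherwise.
So Proposition~\ref{proposition.rule} computes $D(t\tau)$ from $t$ alone, and for $i\notin D(t\tau)$ the operator $f_{-i}$
changes only $t$.

In particular, $121321\,\tau$ is a highest weight element, and we identify its connected component with $\cB(\lambda)$.
This component is contained in $\mathcal{R}\otimes K(\tau)$, so it has at most $64$ $I_0$-highest elements.

\begin{table}[ht]
\[
\begin{array}{c|cccccccc}
 s&0&1&2&3&4&5&6&7\\
 D\cap\{1,2\}&\emptyset&\{1\}&\{2\}&\{1,2\}&\{2\}&\{1\}&\{2\}&\{1,2\}\\ \hline
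 r=1&\mathbf{121321}&\mathbf{221321}&\mathbf{132321}&\mathbf{232321}&\mathbf{131321}&\mathbf{231321}&\mathbf{331321}&\mathbf{332321}\\
 r=2&121421&221421&\mathbf{132421}&\mathbf{232421}&\mathbf{131421}&\mathbf{231421}&\mathbf{331421}&\mathbf{332421}\\
 r=3&121431&221431&\mathbf{132431}&\mathbf{232431}&131431&231431&331431&\mathbf{332431}\\
 r=4&121432&221432&132432&232432&131432&231432&331432&332432\\
 r=5&141421&241421&\mathbf{341421}&\mathbf{342421}&141431&241431&341431&\mathbf{342431}\\
 r=6&142421&242421&142432&242432&141432&241432&341432&342432\\
 r=7&142431&242431&143432&243432&143431&243431&343431&343432\\
 r=8&441421&442421&441432&442432&441431&442431&443431&443432
\end{array}
\]
\caption{The prefixes $t$ of the $I_0$-highest words $t\tau$ in $\cB(\lambda)$. The bold entries contain the subsequence
$321$.}
\label{table.words}
\end{table}

Write $[r,s]$ for the word $t\tau$, where $t$ is the entry in row $r$ and column $s$ of Table~\ref{table.words}. We apply
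Proposition~\ref{proposition.rule} to these words. The set $D\cap\{1,2\}$ depends only on the column, as shown in the
table. Within each row, the operators $f_{-1}$ and $f_{-2}$ act on the column index by
\[
 f_{-1}\colon\ 0\mapsto1,\ 2\mapsto3,\ 4\mapsto5,\ 6\mapsto7,\qquad\qquad
 f_{-2}\colon\ 0\mapsto4,\ 1\mapsto2,\ 5\mapsto6 .
\]
No entry contains the subsequence $4321$, so $3\notin D$ exactly for the $20$ bold entries. On these, $f_{-3}$ maps $[r,s]$
to $[r',s']$ as follows.
\begin{equation}
\label{equation.f3}
\begin{array}{c|l|l}
 \text{type}&(r,r')&s\mapsto s'\\ \hline
 \mathrm{I}&(1,2)&0\mapsto0,\quad1\mapsto1\\
 \mathrm{II}&(1,3),\ (2,5)&4\mapsto0,\quad5\mapsto1,\quad6\mapsto5\\
 \mathrm{III}&(1,4),\ (2,6),\ (3,7),\ (5,8)&2\mapsto0,\quad3\mapsto1,\quad7\mapsto5
\end{array}
\end{equation}
The $64$ words $[r,s]$ are distinct and are connected by these operators. Hence they are all the $I_0$-highest elements of
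$\cB(\lambda)$.

We transfer the operators $E_{kl}$ to $I_0$-highest elements by means of $\up$. They are determined as follows.
\begin{itemize}
\item By Corollary~\ref{corollary.translate}, the operators $E_{12}$, $E_{23}$ and $E_{34}$ are the inverses of the partial
maps $f_{-1}$, $f_{-2}$ and $f_{-3}$ just listed.
\item Apply Lemma~\ref{lemma.q3} and \textbf{T}(c) to the $\{1,2\}$-component of a word $u$ in column $3$ or $7$. They show
that $\up e_{-2}u=e_{-2}e_{-1}u$. So $E_{13}$ acts within each row by $3\mapsto1$ and $7\mapsto5$. It vanishes on the other
columns, where $e_{-2}u$ is $0$ or $I_0$-highest.
\item By Lemma~\ref{lemma.q4}, the operator $E_{24}$ equals $E_{34}E_{23}$ on the entries of columns $2$, $4$ and $6$ that
are not bold, and it vanishes elsewhere.
\end{itemize}
The operator $E_{24}$ takes no value in column $0$. Indeed, $E_{34}$ does so only at $[2,0]=E_{23}[2,4]$, and $[2,4]$ is
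bold.

\smallskip
\noindent\textbf{Proof of P1.}
The elements on which both $E_{12}$ and $E_{34}$ are nonzero are the $[r',1]$ for $(r,r')$ of any type
in~\eqref{equation.f3}, and the $[r',5]$ for $(r,r')$ of type II or III. For $[r',1]$, both sides of the square give
$[r,0]$, $[r,4]$ or $[r,2]$, according as the type is I, II or III. For $[r',5]$ of type II, the pentagon closes:
\[
 [r',5]\xrightarrow{E_{12}}[r',4]\xrightarrow{E_{24}}[r,4],\qquad
 [r',5]\xrightarrow{E_{34}}[r,6]\xrightarrow{E_{23}}[r,5]\xrightarrow{E_{12}}[r,4].
\]
For $[r',5]$ of type III, the octagon closes:
\begin{gather*}
 [r',5]\xrightarrow{E_{12}}[r',4]\xrightarrow{E_{24}}[r,2]\xrightarrow{E_{23}}[r,1]\xrightarrow{E_{12}}[r,0],\\
 [r',5]\xrightarrow{E_{34}}[r,7]\xrightarrow{E_{13}}[r,5]\xrightarrow{E_{12}}[r,4]\xrightarrow{E_{23}}[r,0].
\end{gather*}

\smallskip
\noindent\textbf{Proof of P2.}
Let $Xu=Yu'\neq0$. As $X$ and $Y$ are injective where they are nonzero, it suffices to show that $Xu=Yu$ or that $Xu'=Yu'$.

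For the square, $E_{12}u$ lies in an even column and is not killed by $E_{34}$. So it is some $[r',0]$. Then $u=[r',1]$, and
$Xu=Yu$ by the above.

For the pentagon, $E_{12}E_{23}$ does not kill $E_{34}u'$, which therefore lies in column $2$ or $6$. Column $2$ would place
$Yu'=E_{24}E_{12}u$ in column $0$, which is impossible. So $u'$ is some $[r',5]$ of type II, and $Xu'=Yu'$.

For the octagon, $E_{34}u'$ lies in column $3$ or $7$. Column $3$ is impossible, because $E_{12}E_{13}$ maps it to column
$0$, which $E_{23}$ kills. So $u'$ is some $[r',5]$ of type III, and $Xu'=Yu'$.

This completes the proof of Theorem~\ref{theorem.words}. \qed

\end{document}
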